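\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbf J}
\newcommand{\tJ}{\widetilde{\mathbf J}}
\newcommand{\D}{\mathbf D_{X,\alpha}}
\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
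\newcommand{\ra}{\rangle}

\title{A discreteness criterion and two-sided eigenvalue estimates for block Jacobi matrices, with applications to Dirac operators with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary block Jacobi matrix with $p\times p$ entries to have discrete spectrum. It follows from a two-sided estimate of the eigenvalue counting function in terms of Gram matrices of the orthogonal polynomials at the origin. The estimate needs no assumption on the entries, and its constants depend only on $p$ and have the optimal order in $p$. It decides whether the resolvent belongs to any given operator ideal.

For $2p\times2p$ Dirac operators with point interactions we prove that the deficiency indices are always equal and give a formula for them. We also obtain explicit criteria for the indices to be maximal and for the spectrum to be discrete.
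\end{abstract}

\tableofcontents

\section{Introduction}

We study the block Jacobi matrix
\begin{equation}\label{J}
\J=\begin{pmatrix}
\cA_0&\cB_0&0&\cdots\\
\cB_0^*&\cA_1&\cB_1&\cdots\\
0&\cB_1^*&\cA_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},\qquad \cA_n=\cA_n^*,\ \cB_n\in\C^{p\times p},\quad \det\cB_n\ne0 .
\end{equation}
The same letter denotes the closure in $l^2(\mathbb N_0;\C^p)$ of the operator that \eqref{J} defines on finite sequences. This operator is symmetric, and $n_\pm(\J)\le p$ (see \cite{Krein,Ber}). We call a closed symmetric operator with finite deficiency indices \emph{discrete} if the indices are equal and its selfadjoint extensions have compact resolvents. Equivalently, its domain with the graph norm is compactly embedded in the Hilbert space.

Budyka and Malamud \cite[Theorem 3.3]{BM} proved that $\J$ is discrete if $\diag\{\cA_n\}$ has a compact inverse and
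\begin{equation}\label{BM1}
\limsup_{n\to\infty}\big\||\cA_{n+1}|^{-1/2}\cB_n^*|\cA_n|^{-1/2}\big\|<\tfrac12 .
\end{equation}
The scalar case is due to Chihara and to Cojuhari and Janas (see the references in \cite{BM}). For further work see \cite{BMM,BM21,BMP}. To our knowledge, for general matrices \eqref{J} with $p>1$ only sufficient conditions have been available.

Much more is known for $p=1$, where a Jacobi matrix is a special two-dimensional canonical system \cite{Kac}. Extending the theorem of Kac and Krein on strings \cite{KK}, Romanov and Woracek \cite{RW} found a discreteness criterion for such systems (see also \cite{RS,EK}). They also characterized resolvents in the Schatten classes $\mathcal S_q$, $q>1$. Langer, Reiffenstein and Woracek \cite{LRW} estimated a Stieltjes transform of the counting function and thereby covered $0<q<2$. These results are surveyed in \cite{ReW}.

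Here we solve the discreteness problem for every $p$ and estimate the counting function itself. Let $P_n,Q_n$ be the matrix polynomials of the first and second kind evaluated at $0$. They solve
\begin{equation}\label{rec}
\cB_{n-1}^*y_{n-1}+\cA_ny_n+\cB_ny_{n+1}=0,\qquad n\ge1,
\end{equation}
with $P_0=I$, $P_1=-\cB_0^{-1}\cA_0$, $Q_0=0$, $Q_1=\cB_0^{-1}$. Put
\[
\xi_n=(P_n,Q_n)\in\C^{p\times2p},\qquad
\Omega_{k,m}=\sum_{n=k}^m\xi_n^*\xi_n,\qquad
\Sigma=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}.
\]
For nonnegative matrices let $A:B$ be the parallel sum, which equals $A(A+B)^{-1}B$ when $A+B$ is invertible. Let $\varrho(C)=\|C^{1/2}\Sigma C^{1/2}\|$; this is the spectral radius of $\Sigma C$. To a segment $[k,m]$ of $\mathbb N_0$ we attach the number
\begin{equation}\label{omega}
\omega[k,m]=\max_{k\le l\le m}\varrho(\Omega_{k,l}:\Omega_{l,m}).
\end{equation}
Let $\cN(r)\le\infty$ be the largest number of pairwise disjoint segments with $\omega[k,m]>1/r$. For a selfadjoint extension $\tJ$ of $\J$ let $\bn(r)\le\infty$ be the rank of its spectral projection for $(-r,r)$.

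\begin{theorem}\label{main}
Let $\J$ be any block Jacobi matrix \eqref{J}.

$(i)$ $\J$ is discrete if and only if $\omega_\infty:=\lim_{k\to\infty}\sup_{m\ge k}\omega[k,m]=0$.

$(ii)$ For every selfadjoint extension of $\J$ and every $r>0$,
\begin{equation}\label{count}
\cN(r/4)\ \le\ \bn(r)\ \le\ 3p\,\cN(144\,p\,r)+2p .
\end{equation}
\end{theorem}

Neither $3p$ nor $144p$ can be replaced by $o(p)$ (Proposition \ref{sharp}). We make no claim that the numerical coefficients are optimal. Estimate \eqref{count} characterizes the membership of the resolvent in every operator ideal, in particular in $\mathcal S_q$ for all $q>0$ (Corollary \ref{ideal}). As far as we know, a pointwise estimate of this kind is new also for general scalar Jacobi matrices.

Our second object is the Gesztesy--\v Seba realization $\D$ of the $2p\times2p$ Dirac operator \cite{GS,CMP}. It has interactions $\alpha_n=\alpha_n^*\in\C^{p\times p}$ at points $0=x_0<x_1<\dots$, where $x_n\to b\le\infty$. Write $d_n=x_n-x_{n-1}$, and let $c>0$ be the velocity of light. By \cite[Theorem 5.2]{BM}, $n_\pm(\D)=p$ if
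\begin{equation}\label{BM2}
\sum_{n\ge1}d_{n+1}\prod_{k=1}^{n}\big(1+c^{-1}\|\alpha_k\|\big)^2<\infty .
\end{equation}
With $S_n=\alpha_1+\dots+\alpha_n$ we prove that
\begin{align}
n_\pm(\D)=p\quad&\Longleftrightarrow\quad b<\infty\ \text{ and }\ \sum_{n\ge1}d_{n+1}\|S_n\|^2<\infty,\label{Dmax}\\
\D\text{ is discrete}\quad&\Longleftrightarrow\quad b<\infty\ \text{ and }\ \eta_n:=(b-x_n)\sum_{k=1}^nd_{k+1}\|S_k\|^2\to0.\label{Ddisc}
\end{align}
Theorem \ref{index} gives the deficiency indices in all intermediate cases.

Section \ref{s2} contains the Hardy-type inequalities on which the proofs rest. Theorem \ref{main}, its consequences and its sharpness are established in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat Dirac operators and the Jacobi matrices they generate. Section \ref{s6} compares our results with earlier ones and corrects two statements of \cite{BM}.

\medskip\noindent\textbf{Notations.} We write $|v|$ for the Euclidean norm of a vector, $\|\cdot\|$ for operator, $l^2$ and $L^2$ norms, and $\|\cdot\|_1$ for the trace norm. The symbols $l^2_0$ and $L^2_{\rm c}$ denote the finite sequences and the $L^2$ functions with compact support in $[0,b)$.

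\begin{center}\Large\bf Part I. General block Jacobi matrices\end{center}

\section{Hardy-type inequalities with matrix weights}\label{s2}

The parallel sum of matrices $A,B\ge0$ is determined by (see \cite{AD})
\begin{equation}\label{par}
\la(A:B)v,v\ra=\min_{v_1+v_2=v}\big(\la Av_1,v_1\ra+\la Bv_2,v_2\ra\big).
\end{equation}
It is monotone, homogeneous, and dominated by both $A$ and $B$. Moreover, $(F^*AF):(F^*BF)=F^*(A:B)F$ if $F$ is surjective. We shall often use the implication
\begin{equation}\label{fac}
XX^*\le\kappa C,\quad YY^*\le\kappa C\quad\Longrightarrow\quad\|X^*TY\|\le\kappa\|C^{1/2}TC^{1/2}\|.
\end{equation}
It holds because $X$ and $Y$ equal $(\kappa C)^{1/2}$ times contractions. In particular $\varrho$ is monotone, and so $\omega[k,m]$ increases with the segment.

\begin{lemma}\label{hardy}
Let $\zeta,\theta\in L^2(a,b)$ be matrix functions with the same number of columns, $-\infty<a<b<\infty$. Put $U(t)=\int_t^b\zeta^*\zeta$ and $V(t)=\int_a^t\theta^*\theta$. Then for all $g\in L^2(a,b)$
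\[
\Big\|\zeta(t)\int_a^t\theta^*g\Big\|\le2\sup_t\|U(t)^{1/2}V(t)^{1/2}\|_1\cdot\|g\|.
\]
\end{lemma}

\begin{proof}
Replace $U,V$ by $U+\varepsilon I$, $V+\varepsilon I$, and let $\sigma$ be the corresponding supremum. It tends to the original one as $\varepsilon\to0$. The matrix
\[
Q=V^{-1/2}(V^{1/2}UV^{1/2})^{1/2}V^{-1/2}>0
\]
is absolutely continuous and satisfies $QVQ=U$. The matrix $Y=VQ$ is similar to $(V^{1/2}UV^{1/2})^{1/2}$. Hence it has positive eigenvalues and $\tr Y\le\sigma$. Differentiating $QVQ=U$ and writing $D=-Q'$, we get a.e.
\begin{equation}\label{lyap}
DY+Y^*D=F:=\zeta^*\zeta+Q\theta^*\theta Q .
\end{equation}

We claim that $F\le2\sigma D$. The unique solution of \eqref{lyap} is $D=\int_0^\infty e^{-sY^*}Fe^{-sY}ds$. If $F>0$, then $D>0$, and \eqref{lyap} gives $\tr(D^{-1}F)=2\tr Y\le2\sigma$. Hence $D^{-1/2}FD^{-1/2}\le2\sigma I$. For singular $F$, apply this to $F+\delta I$ with the same $Y$ and let $\delta\to0$.

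Now put $x(t)=\int_a^t\theta^*g$. Then
\[
\la Qx,x\ra'=-\la Dx,x\ra+2\operatorname{Re}\la g,\theta Qx\ra
\le-\frac{|\zeta x|^2+|\theta Qx|^2}{2\sigma}+2|g||\theta Qx|
\le-\frac{|\zeta x|^2}{2\sigma}+2\sigma|g|^2 .
\]
Since $x(a)=0$ and $Q(b)\ge0$, integration yields $\|\zeta x\|\le2\sigma\|g\|$.
\end{proof}

\begin{remark}
For one column this is the classical weighted Hardy inequality \cite{Muck}. For time-invariant linear systems the analogous bound by twice the sum of the Hankel singular values is due to Enns and Glover \cite{Glo}. Time-varying versions appear in \cite{SR}.
\end{remark}

For a matrix function $\xi$ with $2p$ columns on an interval with left endpoint $a$, define
\begin{equation}\label{V}
(\cV g)(t)=\xi(t)\Sigma\int_a^t\xi^*g .
\end{equation}
The next theorem is the main analytic step.

\begin{theorem}\label{local}
Let $[a,b]$ be compact and $\xi\in L^2(a,b)$. Put $A(t)=\int_a^t\xi^*\xi$, $B(t)=\int_t^b\xi^*\xi$ and
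\[
\omega=\sup_t\varrho\big(A(t):B(t)\big),\qquad
\mu=\sup\Big\{\|\cV g\|:\ \|g\|\le1,\ \int_a^b\xi^*g=0\Big\}.
\]
Then $\omega/2\le\mu\le144p\,\omega$.
\end{theorem}

\begin{proof}
$(i)$ \emph{Normalization.} Write $A(b)=F^*F$ with $F:\C^{2p}\to\C^N$ surjective, $N\le2p$. Then $\xi=\widetilde\xi F$ with $\int_a^b\widetilde\xi^*\widetilde\xi=I$. Replacing $\xi$ by $\widetilde\xi$ and $\Sigma$ by $T=F\Sigma F^*=-T^*$ changes neither $\mu$ nor $\omega$. So we may assume that
\[
A+B=I,\qquad C:=A:B=AB,\qquad \omega=\sup_t\|C^{1/2}TC^{1/2}\|.
\]
Call $g$ admissible if $\int_a^b\xi^*g=0$. For such $g$ one has $\cV^*g=\cV g$.

$(ii)$ \emph{Lower bound.} Fix $t$ and $v,v'\in\C^N$, and evaluate $A,B,C$ at $t$. Let $g_-=\chi_{(a,t)}\xi Bv$ and $g_+=\chi_{(t,b)}\xi Av$. Define $h_\pm$ in the same way from $v'$. Then
\[
\int\xi^*g_\pm=Cv,\qquad \|g_-\|^2+\|g_+\|^2=\la Cv,v\ra ,
\]
and likewise for $h_\pm$. In particular $g_--g_+$ and $h_+-h_-$ are admissible. Since $\la\cV g_+,h_-\ra=0$,
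\[
\la TCv,Cv'\ra=\la\cV g_-,h_+\ra=\la\cV(g_--g_+),h_+\ra+\la g_+,\cV(h_+-h_-)\ra .
\]
The right side is at most $2\mu|C^{1/2}v||C^{1/2}v'|$ in modulus. Thus $\omega\le2\mu$.

$(iii)$ \emph{Splitting.} Cut $[a,b]$ into $2N\le4p$ pieces on each of which $\tr A$ increases by $1/2$. For a piece $[s,s']$ put
\[
E_-=A(s),\qquad E_+=B(s'),\qquad E=E_-+E_+\ge\tfrac12I,\qquad \pi_\pm=E_\pm E^{-1}.
\]
Then $\pi_++\pi_-=I$. We claim that
\begin{equation}\label{pi}
\pi_+A(t)\pi_+^*\le6C(t),\qquad\pi_-B(t)\pi_-^*\le6C(t),\qquad t\in[s,s'].
\end{equation}
Let $v=v_1+v_2$ be a minimizer in \eqref{par} for $A(t):B(t)$. Then
\[
\pi_+^*v=v_1-E^{-1}(E_-v_1-E_+v_2).
\]
The row $E^{-1/2}(E_-^{1/2},-E_+^{1/2})$ is a contraction, and $E_-\le A(t)$, $E_+\le B(t)$. Hence $|E^{-1/2}(E_-v_1-E_+v_2)|\le|C(t)^{1/2}v|$. Also $\|A(t)^{1/2}E^{-1/2}\|\le\sqrt2$. Therefore
\[
|A(t)^{1/2}\pi_+^*v|\le(1+\sqrt2)|C(t)^{1/2}v|.
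\]
As $(1+\sqrt2)^2<6$, the first inequality in \eqref{pi} follows. The second is symmetric.

Put $M(t)=\int_t^{s'}\xi^*\xi$. Since $M(t)\le B(t)$, both $\pi_-M(t)\pi_-^*$ and $\pi_+A(t)\pi_+^*$ are dominated by $6C(t)$. Since $M(t),A(t)\le A(s')$, both $\pi_+M(t)\pi_+^*$ and $\pi_+A(t)\pi_+^*$ are dominated by $6C(s')$. Write $T=\pi_-^*T+\pi_+^*T$ and apply \eqref{fac} to each term. This gives
\begin{equation}\label{12}
\|M(t)^{1/2}T\pi_+A(t)^{1/2}\|\le12\omega,\qquad t\in[s,s'].
\end{equation}

$(iv)$ \emph{Upper bound.} Let $g$ be admissible and $x(t)=\int_a^t\xi^*g$. On each piece $\cV g=\xi T\pi_+x+\xi T\pi_-x$, and
\[
\xi T\pi_+x(t)=\xi T\pi_+x(s)+\xi T\pi_+\int_s^t\xi^*g .
\]
The first term has $L^2(s,s')$ norm $|M(s)^{1/2}T\pi_+x(s)|$. We can write $x(s)=A(s)^{1/2}z$ with $|z|\le\|g\|$, so by \eqref{12} this norm is at most $12\omega\|g\|$.

To the second term apply Lemma \ref{hardy} on $[s,s']$ with $\zeta=\xi T\pi_+$ and $\theta=\xi$. Here $V(t)\le A(t)$, so \eqref{12} gives $\|U^{1/2}V^{1/2}\|_1\le12N\omega$. Thus the second term has norm at most $48p\,\omega\|g\|_{L^2(s,s')}$.

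Summing squares over the pieces, we find that the function composed of the terms $\xi T\pi_+x$ has norm at most $(24\sqrt p+48p)\omega\|g\|\le72p\,\omega\|g\|$. Finally, $x(t)=-\int_t^b\xi^*g$. Reversal of the interval interchanges $A$ with $B$ and $\pi_+$ with $\pi_-$, so the terms $\xi T\pi_-x$ obey the same bound.
\end{proof}

We also need a version for an interval $[0,b)$, $b\le\infty$. Let $\cV$ be given by \eqref{V} with $a=0$, and put $\cD=\{g\in L^2_{\rm c}:\int\xi^*g=0\}$.

\begin{proposition}\label{comp}
Let $\xi=(Z,W)$, where $Z\in L^2_{\rm loc}[0,b)$ and $W\in L^2(0,b)$ have $p$ columns each. Put
\[
h(t)=\Big\|\Big(\int_t^bW^*W\Big)^{1/2}\Big(\int_0^tZ^*Z\Big)^{1/2}\Big\|,\qquad (Kg)(t)=W(t)\int_0^tZ^*g .
\]

$(i)$ If $h$ is bounded, then $K$ is bounded in $L^2(0,b)$.

$(ii)$ $\cV|_{\cD}$ extends to a compact operator on $\overline{\cD}$ if and only if $h(t)\to0$ as $t\to b$.
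\end{proposition}

\begin{proof}
Statement $(i)$ follows from Lemma \ref{hardy} on compact subintervals. For $(ii)$, consider $Gg=Kg+Z(t)\int_t^bW^*g$ on $L^2_{\rm c}$. This operator is symmetric in $L^2$ and coincides with $\cV$ on $\cD$. Moreover,
\[
h(t)=\|\chi_{(t,b)}G\chi_{(0,t)}\|=\|\chi_{(t,b)}K\chi_{(0,t)}\|.
\]

Let $h\to0$. The operator $\chi_{(0,s)}K$ is Hilbert--Schmidt, and Lemma \ref{hardy} gives $\|\chi_{(s,b)}K\|\le(2p+1)\sup_{t\ge s}h(t)$. So $K$ and $\overline G=K+K^*$ are compact.

Conversely, let $G|_{\cD}$ extend to a compact operator. Then $\dom\overline G$ contains $\overline{\cD}+L^2_{\rm c}$. This space is dense, and it is closed because $\cD$ has finite codimension in $L^2_{\rm c}$. Hence $\overline G$ is everywhere defined and compact (compare \cite[Section 3]{EK}). Therefore $h(t)\le\|\chi_{(t,b)}\overline G\|\to0$.
\end{proof}

\section{Discreteness property and eigenvalues of general block Jacobi matrices}\label{s3}

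\subsection{Two-sided estimate of the counting function}

Call a $\C^{p\times2p}$-valued solution $\xi$ of \eqref{rec} \emph{normalized} if
\begin{equation}\label{norm}
\xi_n\Sigma\xi_n^*=0,\qquad\xi_{n+1}\Sigma\xi_n^*=\cB_n^{-1},\qquad\xi_{n+1}\Sigma\xi_{n+1}^*=0
\end{equation}
for one $n$. Substitution in \eqref{rec} shows that \eqref{norm} then holds for all $n$. The solution $(P,Q)$ is normalized.

By \eqref{norm} the square matrices $\binom{\xi_n}{\xi_{n+1}}$ are invertible. Any two normalized solutions differ by a constant right factor $F$ with $F\Sigma F^*=\Sigma$. Such a factor replaces $\Sigma C$ by the similar matrix $\Sigma F^*CF$. Hence $\omega[k,m]$ may be computed from any normalized solution, and it depends only on the entries of $\J$ within $[k,m]$.

Let $\cF=\{f\in l^2_0:f_0=0\}$. Let $\cF[k,m]$ consist of the sequences that vanish unless $k<n<m$, and put
\[
\mu[k,m]=\sup\{\|f\|:\ f\in\cF[k,m],\ \|\J f\|\le1\}.
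\]

\begin{lemma}\label{seg}
For every segment, $\frac14\omega[k,m]\le\mu[k,m]\le144p\,\omega[k,m]$.
\end{lemma}

\begin{proof}
By \eqref{rec} and \eqref{norm}, the unique sequence with $f_0=0$ and $\J f=g$ is
\begin{equation}\label{dV}
f_n=\xi_n\Sigma\sum_{j<n}\xi_j^*g_j=\xi_n\Sigma\sum_{j\le n}\xi_j^*g_j .
\end{equation}
Hence $\J$ maps $\cF[k,m]$ bijectively onto the set of $g$ supported in $[k,m]$ with $\sum\xi_j^*g_j=0$.

As in \cite{Kac}, put $\xi(t)=\xi_n$ on $[n,n+1)$. Since $\xi_n\Sigma\xi_n^*=0$, the operator \eqref{V} acts on step functions by \eqref{dV}. It annihilates the functions with zero mean on each $[n,n+1)$. So $\mu[k,m]$ is the number $\mu$ of Theorem \ref{local} for the interval $[k,m+1]$.

For $t\in[l,l+1]$ we have $A(t)\le\Omega_{k,l}$ and $B(t)\le\Omega_{l,m}$. At $t=l+\frac12$ we have $2A(t)\ge\Omega_{k,l}$ and $2B(t)\ge\Omega_{l,m}$. Thus $\omega\le\omega[k,m]\le2\omega$, and Theorem \ref{local} applies.
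\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Take $\nu$ disjoint segments with $\omega>4/r$. By Lemma \ref{seg}, each carries a sequence $f\in\cF[k,m]$ with $\|\J f\|<r\|f\|$. Both $f$ and $\J f$ are supported in $[k,m]$. Hence the same inequality holds for all nonzero vectors in the $\nu$-dimensional span of these sequences. This gives $\bn(r)\ge\nu$.

For the upper bound let $\kappa=144pr$, and assume that $\cN(\kappa)<\infty$. Put $k_1=0$. Let $m_j$ be the least $m$ with $\omega[k_j,m]>1/\kappa$, and put $k_{j+1}=m_j+1$. Note that $m_j>k_j$, because $\omega[k,k]=0$. The process produces $\nu\le\cN(\kappa)$ segments and then stops, so $\omega[k_{\nu+1},m]\le1/\kappa$ for all $m$. Let
\[
Y=\{k_j,\ m_j-1,\ m_j:\ 1\le j\le\nu\}\cup\{k_{\nu+1}\}.
\]
A finite sequence vanishing on $Y$ is a sum of elements of the spaces $\cF[k_j,m_j-1]$, $j\le\nu$, and $\cF[k_{\nu+1},m]$ with $m$ large. These segments are disjoint, and on each of them $\mu\le1/r$ by Lemma \ref{seg}. Passing to the closure, we obtain
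\begin{equation}\label{below}
\|\J f\|\ge r\|f\|\qquad\text{for all }f\in\dom\J\text{ with }f|_Y=0 .
\end{equation}
This subspace has codimension at most $p(3\nu+1)+p$ in $\dom\tJ$. It meets the spectral subspace of $\tJ$ for $(-r,r)$ only at zero. Thus $\bn(r)\le3p\nu+2p$.
\end{proof}

\subsection{Discreteness criteria and operator ideals}

Let $\mathcal L$ be the space of $\C^p$-valued solutions of \eqref{rec} that belong to $l^2$. The following corollary contains Theorem \ref{main}$(i)$.

\begin{corollary}\label{ess}
$(i)$ If $\omega_\infty<\infty$, then $n_+(\J)=n_-(\J)=\dim\mathcal L-p$.

$(ii)$ For every selfadjoint extension $\tJ$, with the conventions $1/0=\infty$ and $1/\infty=0$,
\[
\tfrac14\omega_\infty\le\frac1{\dist(0,\sigma_{\rm ess}(\tJ))}\le144p\,\omega_\infty .
\]
\end{corollary}

\begin{proof}
The number $\cN(\kappa)$ is finite if $1/\kappa>\omega_\infty$ and infinite if $1/\kappa<\omega_\infty$. So $(ii)$ follows from \eqref{count}.

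For $(i)$, let $\J_0$ be the closure of $\J|_{\cF}$, that is, the restriction of $\J$ by the condition $f_0=0$. It is injective. The proof of \eqref{below} did not use equality of the indices, so \eqref{below} holds for small $r$, and $\J_0$ has closed range. Hence $\J_0$ is bounded below, and the codimension of $\ran(\J_0-z)$ is constant for small $|z|$. This codimension equals $p+n_\pm(\J)$ in the two open half-planes. At $z=0$ it equals $\dim\mathcal L$, because $(\J\cF)^\perp=\mathcal L$.
\end{proof}

In particular, $\J$ is selfadjoint and discrete if and only if $\omega_\infty=0$ and $\dim\mathcal L=p$. Applied to $\J-\lambda$, the corollary also describes the whole essential spectrum.

Let $\tau_j$ be the supremum of $\min_{i\le j}\omega[k_i,m_i]$ over all families of $j$ disjoint segments.

\begin{corollary}\label{ideal}
Let $\J$ be discrete, and let $|\lambda_1|\le|\lambda_2|\le\dots$ be the eigenvalues of a selfadjoint extension $\tJ$, counted with multiplicity. Then
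\[
|\lambda_j|\le\frac4{\tau_j},\qquad|\lambda_{3pj}|\ge\frac1{144p\,\tau_j},\qquad j\ge1 .
\]
Consequently, $(\tJ-i)^{-1}$ belongs to a two-sided operator ideal if and only if $\diag\{\tau_j\}$ does. In particular, for each $q\in(0,\infty)$ it belongs to $\mathcal S_q$ if and only if $\sum\tau_j^q<\infty$.
\end{corollary}

\begin{proof}
We have $\cN(r)\ge j$ exactly when $\tau_j>1/r$, and $\bn(r)\ge j$ exactly when $|\lambda_j|<r$. So the inequalities follow from \eqref{count}. Membership of a compact operator of infinite rank in an ideal depends only on its singular values. It is preserved when they are decreased, multiplied by a constant, changed in finitely many places, or repeated a fixed number of times.
\end{proof}

The criterion simplifies when the square summable solutions are known. For a normalized solution $\xi=(Z,W)$ with $W\in l^2$ put
\[
U_l=\sum_{n\ge l}W_n^*W_n,\qquad V_l=\sum_{j\le l}Z_j^*Z_j,\qquad h_l=\|U_l^{1/2}V_l^{1/2}\|.
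\]
Thus $h_l$ is the norm of the block matrix $(W_nZ_j^*)_{j\le l\le n}$, whose rank is at most $p$. Write $\Sigma=X-X^*$ with $X=\left(\begin{smallmatrix}0&0\\I&0\end{smallmatrix}\right)$, so that $\xi_nX\xi_j^*=W_nZ_j^*$. The matrix $C=\Omega_{k,l}:\Omega_{l,m}$ is dominated by $\Omega_{k,l}$ and by $\Omega_{l,m}$. Therefore
\begin{equation}\label{oh}
\varrho(C)\le2\|C^{1/2}XC^{1/2}\|\le2\|\Omega_{l,m}^{1/2}X\Omega_{k,l}^{1/2}\|\le2h_l .
\end{equation}

\begin{theorem}\label{weyl}
The matrix $\J$ is discrete if and only if it has a normalized solution $(Z,W)$ with $W\in l^2$ and
\begin{equation}\label{RWm}
\lim_{l\to\infty}\ \sum_{j=0}^{l}\sum_{n=l}^\infty\|W_nZ_j^*\|^2=0 .
\end{equation}
If $\J$ is discrete, then \eqref{RWm} holds for every normalized solution with $W\in l^2$.
\end{theorem}

\begin{proof}
By the rank bound, \eqref{RWm} is equivalent to $h_l\to0$. Sufficiency now follows from \eqref{oh} and Theorem \ref{main}$(i)$.

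Let $\J$ be discrete. Then $\J_0^{-1}$ is compact. By \eqref{dV}, so is $\cV|_{\cD}$ for the step function $\xi(t)$. If $W\in l^2$, Proposition \ref{comp} gives $h_l\le2h(l+\frac12)\to0$.

It remains to construct such a solution. Let $\tJ_t$ be obtained from a selfadjoint extension by adding $tI$, $t\in\mathbb R$, to $\cA_0$. A nonzero $f\in\ker\tJ_t$ has $f_0\ne0$. If also $f'\in\ker\tJ_{t'}$ with $t'\neq t$, then $\la f_0,f_0'\ra=0$. So $\tJ_t$ is invertible for all but at most $p$ values of $t$. For such $t$ let $W$ be the first block column of $\tJ_t^{-1}$. Then
\[
W\in l^2,\qquad W_0=W_0^*,\qquad(\cA_0+t)W_0+\cB_0W_1=I .
\]
Let $Z$ solve \eqref{rec} with $Z_0=I$ and $Z_1=-\cB_0^{-1}(\cA_0+t)$. Then $(Z,W)$ satisfies \eqref{norm} at $n=0$.
\end{proof}

\subsection{Sharpness with respect to the block size}

\begin{proposition}\label{sharp}
Fix $p$. Suppose that $\bn(r)\le C_1\cN(C_2r)+C_3$ for all selfadjoint matrices \eqref{J} and all $r>0$. Then $C_1\ge p$ and $C_2\ge p/38$.
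\end{proposition}

\begin{proof}
$(i)$ Let $\J_1$ be the scalar matrix with $\cA_n=2^n$ and $\cB_n=1$. Its counting function is $\log_2r+O(1)$ as $r\to\infty$. The matrix $\J_1\otimes I_p$ has the same function $\cN$ as $\J_1$. So $\cN(C_2r)\le\log_2r+O(1)$ by \eqref{count}, while $\bn(r)=p\log_2r+O(1)$. Hence $C_1\ge p$.

$(ii)$ Let $L=\diag\{1-2^{-i}\}_{i=1}^p$ and $F=(I-L)^{1/2}(I+L)^{-1/2}$. Let $E$ be an invertible matrix whose columns are unit vectors, so close to each other that $\|E\|^2\ge p/2$. Take constant entries
\[
\cA=(E^*)^{-1}(I+L^2)(I-L)^{-2}E^{-1},\qquad\cB=-(E^*)^{-1}L(I-L)^{-2}E^{-1}.
\]
Substitution shows that $Z_n=EFL^{-n}$, $W_n=EFL^n$ is a normalized solution. For $s=n-j\ge0$,
\[
\|W_nZ_j^*\|=\|EF^2L^sE^*\|\le\sum_{i\ge1}2^{-i}e^{-2^{-i}s}\le2\int_0^{1/2}e^{-ts}dt\le\frac3{s+1}.
\]
Hilbert's inequality gives $h_l\le3\pi$. By \eqref{oh}, $\omega[k,m]<19$ for all segments, so $\cN(\kappa)=0$ for $\kappa\le1/19$.

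On the other hand, slowly cut off constant sequences show that the eigenvalues of $\cA+2\cB=(EE^*)^{-1}$ lie in the essential spectrum of $\J$. Hence $\bn(r)=\infty$ for $r>2/p$. This forces $2C_2/p\ge1/19$.
\end{proof}

\begin{center}\Large\bf Part II. Dirac operators with point interactions\end{center}

\section{Deficiency indices and discreteness property of Dirac operators}\label{s4}

In $L^2((0,b);\C^{2p})$ consider the expression
\[
-ic\frac{d}{dx}\begin{pmatrix}0&I\\I&0\end{pmatrix}+\frac{c^2}2\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
Let it act on functions $f=(f_I,f_{II})\in\bigoplus_nW^{1,2}(x_{n-1},x_n)$ such that $f_I$ is continuous and
\[
f_{II}(0)=0,\qquad f_{II}(x_n+)-f_{II}(x_n-)=-\tfrac ic\alpha_nf_I(x_n),\quad n\ge1 .
\]
The operator $\D$ is the closure of the restriction to functions with compact support in $[0,b)$. Its adjoint is defined on all such functions (\cite{CMP}, \cite[Proposition 5.1]{BM}).

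Bounded symmetric perturbations affect neither the deficiency indices nor discreteness. We therefore drop the mass term, divide by $c$, and pass to $(u,v)=(f_I,if_{II})$. The resulting operator $\mathbf T$ and its adjoint act by
\[
(u,v)\mapsto(-v',u'),\qquad v(0)=0,\qquad v(x_n+)-v(x_n-)=c^{-1}\alpha_nu(x_n).
\]
Here derivatives are taken piecewise. For $f=(u,v)$ and $\tilde f=(\tilde u,\tilde v)$ in $\dom\mathbf T^*$, integration by parts gives
\begin{equation}\label{green}
\la\mathbf T^*f,\tilde f\ra-\la f,\mathbf T^*\tilde f\ra=\lim_{x\to b}[f,\tilde f](x),\qquad[f,\tilde f]=\la u,\tilde v\ra-\la v,\tilde u\ra .
\end{equation}
If $b=\infty$, the limit is zero because $[f,\tilde f]\in L^1$. This recovers the known selfadjointness of $\D$ on the half-line \cite{CMP}. Put $S_0=0$ and $S(x)=c^{-1}S_n$ on $[x_n,x_{n+1})$.

\subsection{Deficiency indices}

For $b<\infty$ let $\cE\subset\C^p$ be the space of limits of the sequences $\{u_n\}_1^\infty\subset\C^p$ that satisfy
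\begin{equation}\label{E}
\sum_{n\ge1}\Big(\frac{|u_{n+1}-u_n|^2}{d_{n+1}}+d_{n+1}|\alpha_1u_1+\dots+\alpha_nu_n|^2\Big)<\infty .
\end{equation}
Such sequences converge, since $\sum d_n<\infty$. Constant sequences show that $\cE$ contains
\[
\cE_0=\Big\{e\in\C^p:\ \sum_nd_{n+1}|S_ne|^2<\infty\Big\}.
\]

\begin{theorem}\label{index}
Let $b<\infty$. Then:

$(i)$ $n_+(\D)=n_-(\D)=\dim\cE$;

$(ii)$ $\cE=\C^p$ if and only if $\cE_0=\C^p$. Hence \eqref{Dmax} holds.
\end{theorem}

\begin{proof}
$(i)$ If $f=(u,v)\in\dom\mathbf T^*$, then $u\in W^{1,2}(0,b)$. So $\Gamma f=u(b)$ is defined and continuous in the graph norm. Let $\mathbf T_1\supset\mathbf T$ be the restriction of $\mathbf T^*$ to $\ker\Gamma$.

For $f,\tilde f\in\ker\Gamma$ we have $|u|^2+|\tilde u|^2=O(b-x)$. Hence $|[f,\tilde f]|^2/(b-x)$ is integrable, and the limit in \eqref{green} is zero. Thus $\mathbf T_1$ is symmetric. Its domain contains $(0,v)$ for every $v\in W^{1,2}(0,b)$ with $v(0)=0$. Inserting these functions in \eqref{green} shows that $\dom\mathbf T_1^*\subset\ker\Gamma$. So $\mathbf T_1$ is selfadjoint, and $n_\pm(\mathbf T)=\dim\ran\Gamma$.

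Let $f\in\dom\mathbf T^*$ and $u_n=u(x_n)$. On $(x_n,x_{n+1})$ we have
\[
v(x)=c^{-1}\sum_{k\le n}\alpha_ku_k+\int_0^xv',
\]
and the integral is bounded. As $u',v\in L^2$, condition \eqref{E} follows. Conversely, given \eqref{E}, interpolate the $u_n$ linearly, with $u=u_1$ on $[0,x_1]$, and let $v=c^{-1}\sum_{k\le n}\alpha_ku_k$ on $(x_n,x_{n+1})$. Then $(u,v)\in\dom\mathbf T^*$. So $\ran\Gamma=\cE$.

$(ii)$ Let $\cE=\C^p$. Then there are $p\times p$ matrix functions $\Phi,\Psi$ with $\Phi(b)=I$ such that the columns of $\binom\Phi\Psi$ lie in $\dom\mathbf T^*$. Near $b$ the function $R=\Psi\Phi^{-1}$ is square integrable and has the jumps $c^{-1}\alpha_n$. Between the jumps,
\[
R'=\Psi'\Phi^{-1}-R\Phi'\Phi^{-1},
\]
which is integrable up to $b$. Hence $R-S$ is bounded near $b$. So $S\in L^2$, that is, $\cE_0=\C^p$. The converse follows from $\cE_0\subset\cE$.
\end{proof}

\subsection{Discreteness property}

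\begin{theorem}\label{Ddis}
$(i)$ If $b=\infty$, then $-c^2/2\in\sigma_{\rm ess}(\D)$ for all $X$ and $\alpha$.

$(ii)$ If $b<\infty$, then $\D$ is discrete if and only if $\eta_n\to0$. Hence \eqref{Ddisc} holds.

$(iii)$ If $b<\infty$ and $\sup\eta_n<\infty$, then $n_\pm(\D)=\dim\cE_0$.
\end{theorem}

\begin{proof}
$(i)$ For $\varphi\in C_0^\infty((0,\infty);\C^p)$ the function $f=(0,\varphi)$ satisfies all the interface conditions, and $\|(\D+c^2/2)f\|=c\|\varphi'\|$. Dilations of a fixed $\varphi$ give a singular Weyl sequence.

$(ii)$ Put $Z=\binom IS$, $W=\binom0I$ and $\xi=(Z,W)$. Let $f=(u,v)\in\dom\mathbf T^*$ and $g=\mathbf T^*f$. The function $w=v-Su$ has no jumps, and
\begin{equation}\label{can}
f=Zu+Ww,\qquad u'=W^*g,\qquad w'=-Z^*g,\qquad w(0)=0 .
\end{equation}
So $f=-\cV g$ if $u(0)=0$, and such an $f$ has compact support exactly when $g\in\cD$. The restriction of $\mathbf T$ by $u(0)=0$ is therefore injective, and its inverse is the closure of $-\cV|_{\cD}$. Its domain has finite codimension in $\dom\mathbf T$. Hence $\mathbf T$ is discrete if and only if $\cV|_{\cD}$ is compact.

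In Proposition \ref{comp} we now have $h(x)^2=(b-x)\|\int_0^x(I+S^2)\|$. This is comparable with $(b-x)\int_0^x(1+\|S\|^2)$. On $[x_n,x_{n+1}]$ the function $(b-x)\int_0^x\|S\|^2$ is at most $c^{-2}\eta_n$, and at the midpoint it is at least $c^{-2}\eta_n/4$. So $h\to0$ if and only if $\eta_n\to0$, and $h$ is bounded if and only if $\{\eta_n\}$ is.

$(iii)$ By Proposition \ref{comp}$(i)$, $K$ is bounded. For $f\in\dom\mathbf T^*$, \eqref{can} gives $f=Zu(b)-K^*g-Kg$. Hence $Su(b)\in L^2$, so $\cE=\cE_0$.
\end{proof}

\begin{remark}
$(i)$ In general $\cE\ne\cE_0$. Take $p=2$, $x_n=1-2^{-n}$ and $\alpha_n=8^ne_ne_n^*$, where $e_n=(2^{-n},-1)^\top$. The vectors $u_n=(1,2^{-n})^\top$ satisfy $\alpha_nu_n=0$ and hence \eqref{E}. For any $e\ne0$ and large $n$ we have $\la S_ne,e\ra\ge8^n|\la e_n,e\ra|^2\ge\mathrm{const}\cdot2^n$. So $\cE_0=\{0\}$, while Theorem \ref{index} gives $n_\pm(\D)=1$. We have no closed formula for $\dim\cE$ in terms of the $S_n$ that covers all cases.

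$(ii)$ Statements \eqref{Dmax} and \eqref{Ddisc}, Theorem \ref{index} and Theorem \ref{Ddis}$(iii)$ hold for the realizations $\mathbf D_{X,\beta}$ of \cite{GS,BM}, with $\beta_n$ in place of $\alpha_n$. Indeed, interchanging $f_I$ and $f_{II}$ gives the interface conditions above with $\alpha_n=-c^2\beta_n$. Apart from this it changes only the mass term and the selfadjoint boundary condition at the regular endpoint $0$.
\end{remark}

\section{Jacobi matrices generated by Dirac operators with point interactions}\label{s5}

Let $\nu_n=cd_n(1+c^2d_n^2)^{-1/2}$ and $\alpha_0=0$. Denote by $\J^\circ_{X,\alpha}$ the matrix \eqref{J} with
\begin{equation}\label{Jo}
\cA_{2j}=\frac{\alpha_j}{d_{j+1}},\quad
\cA_{2j+1}=-\frac{\nu_{j+1}^2}{d_{j+1}^2}I,\quad
\cB_{2j}=\frac{\nu_{j+1}}{d_{j+1}^2}I,\quad
\cB_{2j+1}=\frac{\nu_{j+1}}{d_{j+1}^{3/2}d_{j+2}^{1/2}}I .
\end{equation}
This is the matrix $\J_{X,\alpha}$ of \cite{BM} with corrected entries $\cA_{2j+1}$ (see Section \ref{corr}). These entries are bounded by $c^2$, so the diagonal part never has a compact inverse, and \cite[Theorem 3.3]{BM} does not apply.

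\begin{corollary}
Let $b<\infty$. The matrix $\J^\circ_{X,\alpha}$ is discrete if and only if $\eta_n\to0$. Its deficiency indices are maximal if and only if $\sum d_{n+1}\|S_n\|^2<\infty$. If $\sup\eta_n<\infty$, they equal $\dim\cE_0$.
\end{corollary}

\begin{proof}
Replace the bounded entries $\cA_{2j+1}$ by zero. Put $\gamma_j=(-1)^jd_{j+1}^{3/2}/\nu_{j+1}$, so that $\gamma_j^2\asymp d_{j+1}$. Substitution shows that
\[
Z_{2j}=(-1)^jd_{j+1}^{1/2}I,\qquad Z_{2j+1}=-\gamma_jS_j,\qquad W_{2j}=0,\qquad W_{2j+1}=\gamma_jI
\]
is a normalized solution with $W\in l^2$. Moreover,
\[
h_{2j}^2\le h_{2j+1}^2\asymp(b-x_j)\sum_{k\le j}d_{k+1}(1+\|S_k\|^2).
\]
Theorem \ref{weyl} gives the first statement. Since $\dim\mathcal L=p+\dim\cE_0$, inequality \eqref{oh} and Corollary \ref{ess} give the third, and with it the sufficiency in the second. Finally, if the indices are maximal, then all solutions of \eqref{rec} lie in $l^2$ \cite{Krein,Ber}. So $Z\in l^2$, which is the required convergence.
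\end{proof}

\section{Comparison with known results}\label{s6}

\subsection{Comparison with the scalar theory}

For $p=1$ and real entries, \eqref{omega} reads
\[
\omega[k,m]^2=\max_{k\le l\le m}\frac{\det\Omega_{k,l}\,\det\Omega_{l,m}}{\det(\Omega_{k,l}+\Omega_{l,m})},\qquad k<m .
\]
In this case Theorem \ref{weyl} is the criterion of \cite{RW} for Jacobi matrices. Likewise, \eqref{Dmax} and \eqref{Ddisc} for $p=1$ can be deduced from the theory of two-dimensional canonical systems and strings \cite{RW,EK}. The discretization in \cite{RW} uses the points where a scalar tail integral is halved. For $p>1$ the corresponding Gram matrices do not commute and grow at different rates in different directions. Lemma \ref{hardy} and the splitting \eqref{pi} take the place of that discretization.

Estimating singular values by counting intervals goes back, for scalar Hardy operators, at least to Edmunds, Evans and Harris \cite{EEH}. Hardy inequalities with degenerate kernels or with overdetermined boundary conditions were studied in special cases in \cite{Ry,NS}. For two-dimensional canonical systems, \cite{LRW} counts intervals according to the determinant of the Gram matrix. In the limit circle case this determines the transformed counting function up to a factor $\log r$. Counting according to the parallel sum gives \eqref{count}, which has no logarithmic loss and no restriction on the deficiency indices.

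\subsection{Comparison with the results of Budyka and Malamud}\label{corr}

Theorem \ref{main} replaces the sufficient condition \eqref{BM1} by a criterion. Condition \eqref{BM2} implies the one in \eqref{Dmax}, since $1+c^{-1}\|S_n\|\le\prod_{k\le n}(1+c^{-1}\|\alpha_k\|)$. The converse is false. Let $\alpha_n=\alpha\ne0$ be constant and $d_n=n^{-\gamma}$, $\gamma>0$. Then \eqref{BM2} fails for every $\gamma$, whereas Section \ref{s4} gives
\[
n_\pm(\D)=p\iff\gamma>3,\qquad\quad\D\text{ is discrete}\iff\gamma>2 .
\]
For $2\le\gamma\le3$ it also gives $n_\pm(\D)=\dim\ker\alpha$.

This example shows that two statements in the arXiv version of \cite{BM} need correction. Theorems 7.6 and 7.7 there assert that $\D$ is discrete if $d_n\to0$, the matrix $\diag\{\alpha_n/d_{n+1}\}$ is discrete, and $\limsup\||\alpha_n|^{-1/2}\|<1/(2\sqrt c)$. These hypotheses hold for $\alpha=5cI$ with $\gamma=1$ (where $b=\infty$) and with $\gamma=3/2$ (where $b<\infty$). In neither case is $\D$ discrete.

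The cause is one entry of the boundary operator. In the boundary triplet of \cite[Theorem A.4]{BM}, the second components of $\Gamma_0^{(n)}f$ and $\Gamma_1^{(n)}f$ are
\[
d_n^{3/2}\nu_n^{-1}\phi_n\qquad\text{and}\qquad d_n^{-3/2}\nu_n\big(f_I(x_n)-f_I(x_{n-1})-d_n\phi_n\big),
\]
where $\phi_n=icf_{II}(x_n-)$. The corresponding diagonal entry is thus $-\nu_n^2/d_n^2$, as in \eqref{Jo}. The matrix printed in \cite[(6.3)]{BM} has $-\nu_n/d_n^2$ instead, and the difference is unbounded when $d_n\to0$. Theorems 3.3 and 5.2 of \cite{BM} do not depend on this entry, and none of our proofs uses that correspondence.

\end{document}
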